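\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\title[Compactness of embeddings]{Compactness of embeddings in Banach spaces without minimal subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\epsilon}
\newcommand{\emb}{\sqsubseteq}
\newcommand{\iso}{\cong}
\newcommand{\ku}{\mathcal}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\begin{abstract}
We prove a new dichotomy for reflexive Banach spaces: there is always a subspace $X$ that either is minimal or is such that the upper semi-Fredholm operators from any subspace into $X$ form a $\sigma$-compact set in the weak operator topology. In the second case $X$ can be chosen so that embeddability and isomorphism between its subspaces, taken up to finite dimension, are potentially $F_\sigma$, and this is optimal. Consequently, every reflexive space without minimal subspaces has a subspace in which all isomorphism classes are Borel and in which neither isomorphism nor embeddability is complete analytic.
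\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classification programme of W.T. Gowers \cite{G2} seeks hereditary classes of Banach spaces such that every space has a subspace in one of them, and such that membership in a class gives real control over operators. A space is \emph{minimal} if it embeds into each of its subspaces. V. Ferenczi and C. Rosendal \cite{FR} identified the class opposite to minimality: a space without minimal subspaces has a \emph{tight} subspace, that is, one with a basis on which no embedding can avoid infinitely many of certain intervals. The intervals depend only on the domain of the embedding.

Tightness has mainly served to show that a space has many subspaces. Let $SB(X)$ be the standard Borel space of infinite-dimensional subspaces of a separable space $X$, with the analytic relations $\emb$ of embeddability and $\iso$ of isomorphism. If $X$ has no minimal subspace, then $E_0$ Borel reduces to $\iso$ and every partial order of size $\aleph_1$ embeds into $\emb$ \cite[Section 7]{FR}. This was progress on Gowers' question of which orders can occur hereditarily as the order of subspaces \cite[Problem 7.9]{G2}.

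How complex these relations really are was left open. For universal $X$ both are complete analytic \cite{FLR}. Ferenczi and Rosendal asked whether $\emb$ is a complete analytic quasi order whenever $X$ has no minimal subspace \cite[Problem 9.1(11)]{FR}. T. Oikhberg and Rosendal \cite{OR} computed the complexity for certain Hilbertian operator spaces. They noted that very few upper bounds were known for Banach spaces, and raised the possibility that $\iso$ is complete analytic for every non-Hilbertian $X$.

We show that tightness in fact forces these relations to be simple. The reason is a compactness property of operators. Write $\Phi_+(Y,X)$ for the set of \emph{upper semi-Fredholm} operators from $Y$ to $X$, i.e., those that are embeddings on some subspace of finite codimension.

\begin{thm}[Dichotomy for embeddings]\label{dichotomy}
Every reflexive Banach space contains a subspace $X$ with one of the following two properties, which are hereditary, mutually exclusive and both possible.
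\begin{enumerate}
\item $X$ is minimal.
\item For every subspace $Y\subseteq X$, the set $\Phi_+(Y,X)$ is $\sigma$-compact in the weak operator topology.
\end{enumerate}
\end{thm}

Property (2) does not refer to a basis. It says that embeddings can be sorted into countably many families, within each of which no weak limit loses more than finitely many dimensions.

The proof allows the domain and the range to vary, and this yields our main result. Put $Y\emb^*Z$ if a subspace of finite codimension of $Y$ embeds into $Z$, and $Y\iso^*Z$ if $Y$ and $Z$ have isomorphic subspaces of finite codimension. A relation on $SB(X)$ is \emph{potentially $F_\sigma$} if it is $F_\sigma$ in the square of some Polish topology generating the Borel structure, and similarly for $G_\delta$.

\begin{thm}\label{main}
Let $E$ be a Banach space without minimal subspaces that contains a reflexive subspace or an unconditional basic sequence. Then $E$ has a subspace $X$ such that the relations $\emb^*$ and $\iso^*$ on $SB(X)$ are potentially $F_\sigma$, and in particular Borel. Neither is potentially $G_\delta$.
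\end{thm}

There are consequences for the relations $\emb$ and $\iso$ themselves. Let $E_3$ be the relation on $(2^\N)^\N$ of being $E_0$-equivalent in every coordinate.

\begin{thm}\label{consequences}
The space $X$ in Theorem \ref{main} can be chosen with the following additional properties.
\begin{itemize}
\item[(a)] Every isomorphism class and every biembeddability class in $SB(X)$ is Borel.
\item[(b)] $E_3$ Borel reduces neither to isomorphism nor to biembeddability on $SB(X)$. Hence isomorphism of countable graphs reduces to neither, $\iso$ is not a complete analytic equivalence relation, and $\emb$ is not a complete analytic quasi order.
\item[(c)] There is a countable ordinal $\alpha$ such that, whenever $(y_n)$ is a basic sequence in $X$ whose Bourgain embeddability index in a subspace $Z\subseteq X$ exceeds $\alpha$, we have $[y_n]\emb^*Z$.
\end{itemize}
\end{thm}

Thus the question of Ferenczi and Rosendal has a negative answer, and the possibility raised in \cite{OR} is ruled out, not just in some example but inside \emph{every} reflexive space without minimal subspaces. For Gowers' question we obtain an upper bound to go with the lower bounds of \cite{FR}. Any order that occurs hereditarily in a reflexive space is, after identifying spaces that are biembeddable up to finite dimension, the quotient of an $F_\sigma$ quasi order.

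The closest earlier results are the Baire category description of tightness by Ferenczi and G. Godefroy \cite{FG} and the $\alpha$-tightness theorem of Rosendal \cite{R}. The latter bounds the embeddability index of a block sequence in the spaces that avoid its intervals. Part (c) bounds it for all pairs with $[y_n]\not\emb^*Z$.

The idea of the proof is as follows. If $\sigma$-compactness fails, a Hurewicz type argument gives a closed set of operators in which the embeddings and the operators outside $\Phi_+$ are both dense. An embedding that is weakly close to an operator outside $\Phi_+$ must move a long finite sequence of vectors far out along the basis. The intervals of tightness can be computed from initial segments of a block sequence. So we can read off an interval first, and only then decide how far to move the vectors. Doing this infinitely often produces an embedding that avoids its own intervals.

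Two limitations should be stated. We do not prove that $\emb$ and $\iso$ are always Borel on $SB(X)$, since weak limits may change the Fredholm index. They are Borel when the subspaces of $X$ behave uniformly with respect to their hyperplanes (Proposition \ref{exact}). Also, one class of spaces without minimal subspaces escapes the method: the hereditarily indecomposable spaces with no reflexive subspace (Corollary \ref{trichotomy}).

\section{Preliminaries}

\subsection{Notation and conventions}
Spaces are real, and subspaces are closed and infinite-dimensional. We write $Y\equiv Z$ if $Y\emb Z\emb Y$, and $Y\equiv^*Z$ if $Y\emb^*Z\emb^*Y$. Note that $Y\emb^*Z$ if and only if $\Phi_+(Y,Z)\neq\emptyset$, and $Y\iso^*Z$ if and only if there is a Fredholm operator from $Y$ to $Z$. The index, with values in $\mathbb Z\cup\{-\infty\}$, is locally constant on $\Phi_+(Y,Z)$ for the norm topology \cite[Section 2.c]{LT}.

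By Gowers' dichotomy \cite{G1}, every space has a subspace that has an unconditional basis or is hereditarily indecomposable (HI). An HI space is not isomorphic to any of its proper subspaces \cite{GM}. Our reference for descriptive set theory is \cite{K}.

Suppose $X$ has a basis $(e_n)$. Let $P_A$ be the coordinate projection onto $[e_n]_{n\in A}$, whenever it is bounded. For $Y\subseteq X$ put
$$Y^{(n)}=Y\cap[e_i]_{i\geq n}.$$
The codimension of $Y^{(n)}$ in $Y$ takes every finite value as $n$ varies. An operator on $Y$ is upper semi-Fredholm exactly when it is an embedding on some $Y^{(n)}$. So if $X$ is reflexive and an operator $S$ on $Y$ is not upper semi-Fredholm, there is a normalised weakly null sequence $(y_n)$ in $Y$ with $\norm{Sy_n}\to0$.

\subsection{Continuous tightness}
As in \cite{FR}, blocks are normalised and have coefficients in a fixed countable field. The field is chosen so that blocks are dense in the unit sphere of each tail $[e_i]_{i\geq n}$. The set of block bases carries the product of the discrete topologies.

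A space $Y$ is \emph{tight} in a basic sequence $(e_n)$ if there are finite intervals $I_0<I_1<\ldots$ such that
\begin{equation}\label{tight}
Y\not\emb\big[e_n \mid n\notin\textstyle\bigcup_{j\in A}I_j\big]\qquad\text{for every infinite }A\subseteq\N.
\end{equation}
The basis $(e_n)$ is \emph{continuously tight} if to each block basis $B$ one can assign intervals $I_0(B)<I_1(B)<\ldots$ satisfying \eqref{tight} for $Y=[B]$, in such a way that each $I_j(B)$ is determined by a finite initial segment of $B$.

\begin{thm}[Ferenczi--Rosendal {\cite[Theorem 3.13]{FR}}]\label{third}
Every Banach space with a basis has a block subspace that is minimal or whose block basis is continuously tight.
\end{thm}

The bases of Tsirelson's space and of its $p$-convexifications are continuously tight \cite[Section 4]{FR}.

\subsection{Two topological lemmas}
Both lemmas are classical. The first is the derivation underlying the theorems of Hurewicz and Kechris--Louveau--Woodin, see \cite[Section 21.F]{K}. The second is the separable case of Namioka's point of continuity theorem.

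\begin{lemme}\label{hurewicz}
Let $\ku E\subseteq\ku W$ be subsets of a Polish space. Suppose there is no non-empty closed set $\Omega$ in which $\Omega\cap\ku E$ and $\Omega\setminus\ku W$ are both dense. Then there is an $F_\sigma$ set $F$ with $\ku E\subseteq F\subseteq\ku W$.
\end{lemme}

\begin{proof}
Call an open set $V$ small if $V\cap\ku E$ is contained in an $F_\sigma$ subset of $\ku W$. By second countability, the union $U$ of all small sets is small. Suppose that $\Omega=\overline{\ku E\setminus U}$ is non-empty. Since $\Omega\cap\ku E$ is dense in $\Omega$, there is an open $V$ with $\emptyset\neq V\cap\Omega\subseteq\ku W$. Now $V\cap\Omega$ is $F_\sigma$ and $V\cap\ku E\subseteq(U\cap\ku E)\cup(V\cap\Omega)$. So $V$ is small, which contradicts $U\cap\Omega=\emptyset$. Hence $\ku E\subseteq U$.
\end{proof}

\begin{lemme}\label{namioka}
A weakly continuous map $\phi$ from a Polish space $\Omega$ into a separable Banach space is norm continuous at every point of a dense $G_\delta$ subset of $\Omega$.
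\end{lemme}

\begin{proof}
Cover the Banach space by countably many closed balls of radius $1/n$. Their preimages are closed, so by Baire's theorem the union of the interiors of these preimages is a dense open set $U_n$. The map $\phi$ is norm continuous at each point of $\bigcap_nU_n$.
\end{proof}

\section{Limits of embeddings}\label{limits}

In Sections \ref{limits} and \ref{isos}, except in Proposition \ref{converse} and the proof of Theorem \ref{dichotomy}, $X$ is a reflexive space with a normalised continuously tight basis $(e_n)$. Fix $C\geq1$ with $\norm{P_I}\leq C$ for all intervals $I$, finite or not.

\subsection{A Polish space of operators}
By the Kuratowski--Ryll-Nardzewski theorem there are Borel maps $d_j\colon SB(X)\to B_X$, with $d_0=0$, such that $\{d_j(Y)\}_j$ is a dense subset of the unit ball $B_Y$ for each $Y$. Using \cite[Theorem 13.11]{K} and the separability of $X^*$, we fix a Polish topology on $SB(X)$, generating its Borel structure, such that
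\begin{itemize}
\item[-] each $d_j$ is norm continuous,
\item[-] the map $Y\mapsto\norm{f|_Y}=\sup_j|f(d_j(Y))|$ is continuous for each $f\in X^*$.
\end{itemize}
Topologies with continuous selectors were studied in \cite{GS}, and the coding of operators below is a weak topology version of the one in \cite{BF}.

Let $\ku K=(B_X,\text{weak})^\N$, which is compact and metrisable. We identify a contraction $T\colon Y\to X$ with the point $(Td_j(Y))_j$ of $\ku K$. For fixed $Y$ this is a homeomorphic embedding of the set of contractions with its weak operator topology. Put
$$\ku N=\{(Y,Z,T,T')\mid T\colon Y\to Z\text{ and }T'\colon Z\to Y\text{ are contractions}\}.$$
A point $(t_j)\in\ku K$ codes a contraction from $Y$ to $Z$ if and only if
$$\Big\|\sum_ja_jt_j\Big\|\leq\Big\|\sum_ja_jd_j(Y)\Big\|\quad\text{and}\quad|f(t_j)|\leq\norm{f|_Z}$$
for all finitely supported $(a_j)$, all $f\in X^*$ and all $j$. Since the norm is weakly lower semicontinuous, these conditions are closed. Thus $\ku N$ is closed in $SB(X)^2\times\ku K^2$, and so is Polish. As $\ku K$ is compact, the projection $\pi\colon\ku N\to SB(X)^2$ maps closed sets to closed sets.

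For integers $m\geq1$ let
\begin{align*}
\ku E_m&=\{(Y,Z,T,T')\in\ku N\mid \norm{Ty}\geq\norm y/m\text{ for all }y\in Y\},\\
\ku G_m&=\{(Y,Z,T,T')\in\ku N\mid T'T=m^{-2}\,{\rm Id}_Y\text{ and }TT'=m^{-2}\,{\rm Id}_Z\}.
\end{align*}
Then $\pi(\bigcup_m\ku E_m)$ is the relation $\emb$ and $\pi(\bigcup_m\ku G_m)$ is the relation $\iso$.

Let $\Omega\subseteq\ku N$ be closed. A point of $\Omega$ is \emph{generic} if all the maps
$$(Y,Z,T,T')\mapsto Td_j(Y),\qquad(Y,Z,T,T')\mapsto T'd_j(Z),$$
restricted to $\Omega$, are norm continuous at that point. By Lemma \ref{namioka}, the generic points contain a dense $G_\delta$ subset of $\Omega$.

\begin{lemme}\label{generic}
If $\Omega\cap\ku E_m$ is dense in $\Omega$, then every generic point of $\Omega$ belongs to $\ku E_m$. The same holds for $\ku G_m$.
\end{lemme}

\begin{proof}
Let $(Y_n,Z_n,T_n,T_n')$ be points of $\Omega$ converging to a generic point $(Y,Z,T,T')$, and fix $j$. Then $z_n=T_nd_j(Y_n)$ tends in norm to $z=Td_j(Y)$. If the points lie in $\ku E_m$, then $\norm z\geq\norm{d_j(Y)}/m$, as required.

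Suppose they lie in $\ku G_m$. Given $\eps>0$, choose $l$ with $\norm{z-d_l(Z)}<\eps$. For large $n$ we have $\norm{z_n-d_l(Z_n)}<\eps$, while $T'_nd_l(Z_n)\to T'd_l(Z)$ in norm. It follows that $T_n'z_n\to T'z$. Since $T'_nz_n=m^{-2}d_j(Y_n)$, we get $T'Td_j(Y)=m^{-2}d_j(Y)$. The other identity is symmetric.
\end{proof}

\subsection{A fusion lemma}
The next definition covers both ways in which a limit can degenerate.

\begin{defi}
A \emph{defect} of $(Y,Z,S,S')\in\ku N$ consists of a number $\mu\in[-1,0]$, a normalised weakly null sequence $(u_n)$ in $Y$ and a weakly null sequence $(w_n)$ in $B_Z$ such that
$$\norm{Su_n-w_n}\to0\quad\text{and}\quad\norm{S'w_n-\mu u_n}\to0.$$
The defect is \emph{null} if $\mu=0$ and $w_n=0$ for all $n$.
\end{defi}

If $S\notin\Phi_+(Y,Z)$, there is a null defect. If $S'S-\mu\notin\Phi_+(Y,Y)$ for some $\mu\in[-1,0]$, there is a defect with $w_n=Su_n$.

\begin{lemme}\label{fusion}
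Let $\Omega\subseteq\ku N$ be non-empty and closed, and suppose that the points having a defect are dense in $\Omega$. Let $\eps>0$ and $\eps_i=2^{-i-1}\eps$. Then there are a generic point $(Y,Z,T,T')$ of $\Omega$, a partition of $\N$ into finite intervals $J_0<G_0<J_1<G_1<\ldots$ and a block basis $(b_i)$ such that
\begin{equation}\label{avoid}
[b_i]\not\emb\big[e_n\mid n\in\textstyle\bigcup_kG_k\big],
\end{equation}
and such that for every $i$ there are $k=k(i)$, $y_i\in B_Y$, $z_i\in B_Z$ and $\mu_i\in[-1,0]$ with
\begin{enumerate}
\item ${\rm supp}\,b_i\subseteq J_k$ and $\norm{y_i-b_i}<\eps_i$,
\item $\norm{z_i-P_{J_k}z_i}<\eps_i$,
\item $\norm{Ty_i-z_i-P_{G_k}Ty_i}<\eps_i$,
\item $\norm{T'z_i-\mu_ib_i-P_{G_k}T'z_i}<\eps_i$.
\end{enumerate}
If the points having a null defect are dense, we may take $z_i=0$ for all $i$.
\end{lemme}

\begin{proof}
Fix a complete metric on $\Omega$ and dense open sets $U_k\subseteq\Omega$ whose intersection consists of generic points. Put $\eta_i=\eps_i/(10C)$. We construct non-empty open sets $O_k\subseteq\Omega$, integers $0=N_0<M_0<N_1<M_1<\ldots$ and $0=p_0<p_1<\ldots$, and blocks $b_i$. We shall have
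$$J_k=[N_k,M_k),\qquad G_k=[M_k,N_{k+1}),\qquad k(i)=k\ \text{ for }p_k\leq i<p_{k+1}.$$
Let $O_0=\Omega$. Suppose that $O_k$, $N_k$, $p_k$ and the blocks $b_i$, $i<p_k$, have been chosen, these blocks being supported in $[0,N_k)$.

\smallskip\noindent\emph{Step 1: reading off an interval.}
Pick $\omega=(\hat Y,\hat Z,S,S')\in O_k$ with a defect $\mu,(u_n),(w_n)$. After passing to a subsequence and indexing it by $i\geq p_k$, we find successive blocks $(b_i)_{i\geq p_k}$ supported in $[N_k,\infty)$ such that the four numbers
$$\norm{u_i-b_i},\qquad\norm{P_{[0,N_k)}w_i},\qquad\norm{Su_i-w_i},\qquad\norm{S'w_i-\mu u_i}$$
are less than $\eta_i$. Let $B=(b_i)_{i\geq0}$, and choose $j$ such that $I^k=I_j(B)$ satisfies $\min I^k\geq N_k$. By continuous tightness there is $p_{k+1}>p_k$ such that $I^k$ is the $j$th interval of every block basis beginning with $(b_i)_{i<p_{k+1}}$. Discard the terms with $i\geq p_{k+1}$.

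For the rest of this stage, $i$ ranges over $[p_k,p_{k+1})$, and we set $\mu_i=\mu$. Choose $M_k>\max I^k$ so large that ${\rm supp}\,b_i\subseteq J_k$ and $\norm{P_{[M_k,\infty)}w_i}<\eta_i$ for these $i$.

\smallskip\noindent\emph{Step 2: controlling the coordinates before $M_k$.}
Choose $r_i$ and $s_i$ with $\norm{d_{r_i}(\hat Y)-u_i}<\eta_i$ and $\norm{d_{s_i}(\hat Z)-w_i}<\eta_i$. For a null defect take $s_i=0$. Let $V$ be the set of $(Y,Z,T,T')\in O_k$ for which the four numbers
\begin{equation}\label{head}
\begin{aligned}
&\norm{d_{r_i}(Y)-b_i}, &&\norm{d_{s_i}(Z)-P_{J_k}d_{s_i}(Z)},\\
&\norm{P_{[0,M_k)}Td_{r_i}(Y)-d_{s_i}(Z)},\quad &&\norm{P_{[0,M_k)}T'd_{s_i}(Z)-\mu_ib_i}
\end{aligned}
\end{equation}
are less than $\eps_i/2$ for each $i$. The projections have finite rank, so these numbers depend continuously on the point and $V$ is open. At $\omega$ they are less than
$$2\eta_i,\qquad(3+C)\eta_i,\qquad(2C+2)\eta_i,\qquad3C\eta_i,$$
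respectively. Hence $\omega\in V$.

\smallskip\noindent\emph{Step 3: controlling the tails.}
Pick a generic point in $V\cap U_k$, and choose $N_{k+1}>M_k$ such that at this point, for each $i$,
\begin{equation}\label{tail}
\norm{P_{[N_{k+1},\infty)}Td_{r_i}(Y)}<\eps_i/2,\qquad\norm{P_{[N_{k+1},\infty)}T'd_{s_i}(Z)}<\eps_i/2.
\end{equation}
By genericity, \eqref{tail} holds in a neighbourhood of the point. Let $O_{k+1}$ be a non-empty open set of diameter less than $2^{-k}$ whose closure lies in this neighbourhood and in $V\cap U_k$.

\smallskip
The intersection of the sets $O_k$ is a single generic point $(Y,Z,T,T')$. Put $y_i=d_{r_i}(Y)$ and $z_i=d_{s_i}(Z)$. Then (1)--(4) follow from \eqref{head} and \eqref{tail}. Each $I^k$ is one of the intervals assigned to the final block basis $(b_i)$, and $I^k\subseteq J_k$. This gives \eqref{avoid}.
\end{proof}

\subsection{A dichotomy for embeddings}

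\begin{thm}\label{sep1}
There is an $F_\sigma$ set $F\subseteq\ku N$ that contains $\bigcup_m\ku E_m$ and is such that $T\in\Phi_+(Y,Z)$ for all $(Y,Z,T,T')\in F$.
\end{thm}

\begin{proof}
It suffices to treat a single $\ku E_m$. If the statement fails, Lemma \ref{hurewicz} gives a non-empty closed $\Omega$ in which both $\Omega\cap\ku E_m$ and the points with a null defect are dense. Apply Lemma \ref{fusion} with $\eps=1/(4mC)$ and $z_i=0$. By Lemma \ref{generic}, the resulting point lies in $\ku E_m$.

Put $v_i=P_{G_{k(i)}}Ty_i$, and let $(a_i)$ be finitely supported with $\norm{\sum a_ib_i}=1$. Then $|a_i|\leq C$, so by (1) and (3),
$$\Big\|\sum a_i(y_i-b_i)\Big\|\leq\frac1{4m},\qquad\Big\|\sum a_i(Ty_i-v_i)\Big\|\leq\frac1{4m}.$$
Therefore $\frac1{2m}\leq\norm{\sum a_iv_i}\leq\frac32$. So $b_i\mapsto v_i$ defines an embedding, contradicting \eqref{avoid}.
\end{proof}

\begin{cor}\label{compact}
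For every subspace $Y\subseteq X$, the set $\Phi_+(Y,X)$ is $\sigma$-compact in the weak operator topology.
\end{cor}

\begin{proof}
For each $n$, the set $\{T\mid(Y^{(n)},X,T,0)\in F\}$ is an $F_\sigma$ subset of $\ku K$, hence is $\sigma$-compact. Taking its integer multiples, we get compact sets $D_{n,l}\subseteq\Phi_+(Y^{(n)},X)$, $l\in\N$, that cover all embeddings of $Y^{(n)}$ into $X$. Then $\Phi_+(Y,X)$ is the union of the countably many sets
$$\{T\colon Y\to X\mid\norm T\leq l'\text{ and }T|_{Y^{(n)}}\in D_{n,l}\},\qquad n,l,l'\in\N.$$
These are compact because $X$ is reflexive.
\end{proof}

Conversely, $\sigma$-compactness implies tightness.

\begin{prop}\label{converse}
Let $X$ and $Y$ be Banach spaces such that $\Phi_+(Y,X)$ is $\sigma$-compact in the weak operator topology. Then $Y$ is tight in every basic sequence of $X$.
\end{prop}

\begin{proof}
Let $(x_n)$ be a basic sequence in $X$, with interval projections $P_I$ on $W=[x_n]$. Since $\Phi_+(Y,W)$ is relatively closed in $\Phi_+(Y,X)$, it is the union of compact sets $D_0\subseteq D_1\subseteq\ldots$. Fix $k$ and $n$. The compact sets $\{T\in D_k\mid P_{[n,l]}T=0\}$ decrease with $l$. Their intersection is empty, since an operator in it would have finite rank. So one of them is empty.

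We can therefore choose intervals $I_0<I_1<\ldots$ with $P_{I_k}T\neq0$ for all $T\in D_k$. These intervals satisfy \eqref{tight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Existence follows from Theorem \ref{third} and Corollary \ref{compact}. Property (1) is hereditary, and so is (2), because $\Phi_+(Y,W)$ is relatively closed in $\Phi_+(Y,X)$ for $W\subseteq X$. If (2) holds, then by Proposition \ref{converse} the space $X$ is tight in one of its basic sequences, so it fails to embed into some subspace of itself. Finally, $\ell_2$ satisfies (1) and Tsirelson's space satisfies (2).
\end{proof}

\section{Limits of isomorphisms}\label{isos}

A limit of isomorphisms might be an embedding whose range has infinite codimension. Tightness does not forbid this directly. We use the index to convert such a limit into a defect, and unconditionality to isolate the part of the operator that escapes.

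\begin{thm}\label{sep2}
Suppose in addition that $(e_n)$ is unconditional. Then there is an $F_\sigma$ set $F\subseteq\ku N$ that contains $\bigcup_m\ku G_m$ and is such that $T\colon Y\to Z$ is Fredholm for all $(Y,Z,T,T')\in F$.
\end{thm}

\begin{proof}
Otherwise, by Lemma \ref{hurewicz}, there are $m$ and a non-empty closed $\Omega$ in which both $\Omega\cap\ku G_m$ and the points $(Y,Z,S,S')$ with $S$ not Fredholm are dense.

Consider a point $(Y,Z,S,S')$ such that $S'S-\mu$ and $SS'-\mu$ are upper semi-Fredholm for all $\mu\in[-1,0]$. These operators are invertible for $\mu<-1$. By continuity of the index, $S'S$ and $SS'$ are Fredholm, and hence so is $S$. Consequently, if $S$ is not Fredholm, then $(Y,Z,S,S')$ or its flip $(Z,Y,S',S)$ has a defect.

One of these two cases occurs densely in a non-empty open subset of $\Omega$. Replace $\Omega$ by the closure of this subset. The flip is a homeomorphism of $\ku N$ preserving $\ku G_m$. So, after flipping $\Omega$ if necessary, both $\Omega\cap\ku G_m$ and the points with a defect are dense in $\Omega$.

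Choose $K\geq C$ such that every diagonal operator with entries in $[-1,1]$ has norm at most $K$. Put $c=m^{-2}$, and apply Lemma \ref{fusion} with $\eps=c/(6K^3)$. By Lemma \ref{generic}, $T'T=c\,{\rm Id}_Y$. Let $P$ and $Q$ be the coordinate projections associated with $\bigcup_kJ_k$ and $\bigcup_kG_k$, and set
$$v_i=P_{G_{k(i)}}Ty_i.$$
We show that $(v_i)$ is equivalent to $(b_i)$, which contradicts \eqref{avoid}. Let $(a_i)$ be finitely supported with $\norm{\sum a_ib_i}=1$, so that $|a_i|\leq K$.

By (2), $\norm{Qz_i}<K\eps_i$. Applying $Q$ in (3) therefore gives $\norm{QTy_i-v_i}<2K\eps_i$. Together with (1), this yields the upper estimate
$$\Big\|\sum a_iv_i\Big\|\leq K(1+K\eps)+2K^2\eps.$$

For the lower estimate put $x_i=Ty_i-z_i$, which belongs to $Z$. By (3), $\norm{x_i-v_i}<\eps_i$. Since $T'x_i=cy_i-T'z_i$, conditions (1) and (4) give
$$\norm{T'x_i-(c-\mu_i)b_i+P_{G_{k(i)}}T'z_i}<2\eps_i.$$
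Applying $P$, we obtain $\norm{PT'x_i-(c-\mu_i)b_i}<2K\eps_i$. As $c-\mu_i\geq c$, unconditionality shows that
$$\frac cK\leq\Big\|\sum a_i(c-\mu_i)b_i\Big\|\leq K\Big\|\sum a_ix_i\Big\|+2K^2\eps\leq K\Big\|\sum a_iv_i\Big\|+3K^2\eps.$$
By the choice of $\eps$, $\norm{\sum a_iv_i}\geq c/(2K^2)$.
\end{proof}

In the HI case the following elementary fact replaces Theorem \ref{sep2}.

\begin{lemme}\label{hyperplanes}
Suppose that $Y\equiv^*Z$. If $Y$ embeds into its hyperplanes, then $Y\equiv Z$. If it does not, then $Y\iso^*Z$.
\end{lemme}

\begin{proof}
In the first case $Y$ embeds into each of its subspaces of finite codimension, and $Y\oplus\R^k\emb Y$ for all $k$. So $Y\equiv Z$.

In the second case take $S\in\Phi_+(Y,Z)$ and $S'\in\Phi_+(Z,Y)$. If the range of $S'S$ had infinite codimension, a finite rank perturbation of $S'S$ would embed $Y$ into a hyperplane. So the range of $S'$ has finite codimension, and $S'$ is Fredholm.
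\end{proof}

\section{The complexity of the subspace structure}

\subsection{The potential class}

\begin{thm}\label{potential}
Let $X$ be a reflexive space with a continuously tight basis $(e_n)$. Then $\emb^*$ is potentially $F_\sigma$ on $SB(X)$. If $(e_n)$ is unconditional or $X$ is HI, then so is $\iso^*$. Neither relation is potentially $G_\delta$.
\end{thm}

\begin{proof}
The maps $Y\mapsto Y^{(n)}$ are Borel. Indeed, suppose $f\in X^*$ does not vanish on $Y$, and let $l$ be least with $f(d_l(Y))\neq0$. Then the integer multiples of the vectors
$$d_j(Y)-\frac{f(d_j(Y))}{f(d_l(Y))}\,d_l(Y)$$
are dense in $Y\cap\ker f$. So $Y\mapsto Y\cap\ker f$ is Borel, and we iterate. Choose a Polish topology $\tau$ on $SB(X)$, with the same Borel sets, such that each map $Y\mapsto Y^{(n)}$ is continuous from $\tau$ to the topology of Section \ref{limits}.

Let $F$ be given by Theorem \ref{sep1}. Since $\pi$ is a closed map, $R=\pi(F)$ is $F_\sigma$. Moreover, $R$ contains $\emb$ and is contained in $\emb^*$. Hence
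$$Y\emb^*Z\iff\exists n\ \ (Y^{(n)},Z^{(0)})\in R,$$
which is $F_\sigma$ for $\tau\times\tau$.

In the unconditional case, Theorem \ref{sep2} likewise gives an $F_\sigma$ relation $R'$ between $\iso$ and $\iso^*$, and
$$Y\iso^*Z\iff\exists n,l\ \ (Y^{(n)},Z^{(l)})\in R'.$$
In the HI case no subspace embeds into its hyperplanes. By Lemma \ref{hyperplanes}, $\iso^*$ then equals $\equiv^*$, which is $F_\sigma$ for $\tau\times\tau$.

For the last assertion we argue as in \cite{FG}. Since $G_\delta$ equivalence relations are smooth \cite{HKL}, it suffices to see that $\equiv^*$ and $\iso^*$ are not smooth. For infinite $A\subseteq\N$ put $X_A=[e_n]_{n\in A}$. The map $A\mapsto X_A$ is Borel, and sets with finite symmetric difference give $\iso^*$-equivalent spaces. If either relation were smooth, the topological zero-one law would give $A$ such that $X_A\emb^*X_B$ for comeagre many $B$. For each such $B$, the space $X_A$ embeds into $X_{B'}$ for some $B'$ with $B'\setminus B$ finite. But a generic $B$ misses infinitely many of the intervals assigned to $(e_n)_{n\in A}$, so this contradicts \eqref{tight}.
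\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The spaces $c_0$ and $\ell_1$ are minimal. So, by James' theorem, any unconditional basic sequence in $E$ spans a reflexive space, and we may assume that $E$ is reflexive. By Gowers' dichotomy we may further assume that $E$ has a basis and that either this basis is unconditional or $E$ is HI. Let $X$ be a continuously tight block subspace given by Theorem \ref{third}, and apply Theorem \ref{potential}.
\end{proof}

Using Gowers' dichotomy once more, we obtain a statement about arbitrary spaces.

\begin{cor}\label{trichotomy}
Every Banach space contains a subspace $X$ of one of the following three kinds.
\begin{enumerate}
\item $X$ is minimal.
\item $X$ is reflexive and has no minimal subspace, and $\emb^*$ and $\iso^*$ are potentially $F_\sigma$ on $SB(X)$.
\item $X$ is HI and has no reflexive subspace.
\end{enumerate}
\end{cor}

\subsection{Embeddability and isomorphism}
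To return to the exact relations we need a lemma, proved by a standard category argument.

\begin{lemme}\label{E3}
Let $R\subseteq R^*$ be equivalence relations on a standard Borel space. Suppose that $R^*$ is potentially $F_\sigma$ and that each $R^*$-class contains only countably many $R$-classes. Then $E_3$ does not Borel reduce to $R$.
\end{lemme}

\begin{proof}
Suppose $h$ is a reduction, and let $F\supseteq E_3$ be the pullback of $R^*$ by $h$. Each $F$-class contains only countably many $E_3$-classes. For a topology making $R^*$ an $F_\sigma$ set, $h$ is continuous on a dense $G_\delta$ set $D\subseteq(2^\N)^\N$. So $F\cap D^2=\bigcup_jF_j$ with each $F_j$ closed in $D^2$.

Let $\Gamma$ be the discrete group of finitely supported elements of $2^\N$. Then $E_3$ is induced by the action of $G=\Gamma^\N$ by addition. The pairs $(g,x)$ with $x,g+x\in D$ form a dense $G_\delta$ subset of $G\times(2^\N)^\N$. By Baire's theorem there are $j$ and non-empty open sets $U$ and $V$ such that
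$$g\in U,\quad x\in V\cap D,\quad g+x\in D\quad\Longrightarrow\quad(x,g+x)\in F_j.$$
We may take $U=\{g\mid g_i=\gamma_i\text{ for }i<n\}$. Put
$$L_x=\{y\mid y_i=\gamma_i+x_i\text{ for }i<n\}.$$
By the Kuratowski--Ulam theorem there is $x\in V\cap D$ such that $\{g\mid g+x\in D\}$ is comeagre in $G$ and $D\cap L_x$ is comeagre in $L_x$.

The points $g+x\in D$ with $g\in U$ are then dense in $L_x$. Since $F_j$ is closed in $D^2$, the whole of $D\cap L_x$ lies in the $F$-class of $x$. But each $E_3$-class meets $L_x$ in a set that is meagre in $L_x$, so countably many of them cannot cover $D\cap L_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{consequences}]
Let $X$ be the space chosen in the proof of Theorem \ref{main}. If $Z\iso^*Y$, then $Z$ is isomorphic to some $Y^{(n)}\oplus\R^k$. So each $\iso^*$-class contains only countably many isomorphism classes. By Lemma \ref{hyperplanes}, each $\equiv^*$-class likewise contains only countably many biembeddability classes.

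(a) A partition of a Borel set into countably many analytic sets consists of Borel sets, by Suslin's theorem.

(b) Apply Lemma \ref{E3} to the pairs $(\iso,\iso^*)$ and $(\equiv,\equiv^*)$. The relation $E_3$ is induced by a closed subgroup of $S_\infty$, so it Borel reduces to isomorphism of countable graphs \cite{BK}. A reduction of $E_3$ to $\emb$ would also be a reduction to $\equiv$. The remaining assertions follow.

(c) For $K\in\N$, consider the tree of finite sequences in $Z$ that are $K$-equivalent to an initial segment of $(y_n)$. The embeddability index is the supremum over $K$ of the ranks of these trees, an ill-founded tree having rank $\infty$. It is unchanged if the vectors are taken from a dense subset of $Z$ \cite[Section 1]{R}. We use the integer multiples of the $d_j(Z)$, and so obtain trees on $\N^2$ that depend in a Borel way on $((y_n),Z,K)$.

By Theorem \ref{potential}, the triples with $[y_n]\not\emb^*Z$ form a Borel set, and their trees are well-founded. The boundedness theorem \cite[Theorem 31.2]{K} bounds all their ranks by a single countable ordinal $\alpha$.
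\end{proof}

\begin{prop}\label{exact}
Let $X$ be a reflexive space with a continuously tight basis.
\begin{enumerate}
\item If every subspace of $X$ is isomorphic to its hyperplanes, then $\emb$ is potentially $F_\sigma$ on $SB(X)$. If moreover the basis is unconditional, then so is $\iso$.
\item If no subspace of $X$ is isomorphic to a proper subspace of itself, then $\emb$ and $\iso$ are Borel on $SB(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1), $\emb$ equals $\emb^*$ and $\iso$ equals $\iso^*$.

In case (2), suppose that $Y\emb^*Z$. We claim that $Y\not\emb Z$ if and only if $Z$ is isomorphic to a proper subspace of $Y$. If $Y\not\emb Z$, then any $S\in\Phi_+(Y,Z)$ has positive index, as otherwise a finite rank perturbation of $S$ would be an embedding. So $Z$ is isomorphic to a proper subspace of $Y$. The converse is immediate from the hypothesis.

Thus $\emb$ has an analytic complement in the Borel set $\emb^*$, and so is Borel. Finally, under the hypothesis of (2), $\iso$ coincides with $\equiv$.
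\end{proof}

\section{Open problems}

\begin{prob}
\begin{enumerate}
\item Does every HI space have a subspace $X$ such that $\emb$ is Borel on $SB(X)$? Only spaces without reflexive subspaces remain to be treated.
\item Can $X$ in Theorem \ref{main} be chosen so that the set of subspaces isomorphic to their hyperplanes is Borel?
\item Can $X$ in Theorem \ref{main} be chosen so that $\emb^*$ Borel reduces to a $K_\sigma$ quasi order?
\item Is there a non-Hilbertian minimal space $X$ for which $\iso^*$ is potentially $F_\sigma$ on $SB(X)$?
\end{enumerate}
\end{prob}

\begin{thebibliography}{999}

\bibitem{BF} K. Beanland and D. Freeman, \emph{Uniformly factoring weakly compact operators}, arXiv:1304.3471.

\bibitem{BK} H. Becker and A.S. Kechris, \emph{The descriptive set theory of Polish group actions}, Cambridge University Press, 1996.

\bibitem{FG} V. Ferenczi and G. Godefroy, \emph{Tightness of Banach spaces and Baire category}, arXiv:1111.6444.

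\bibitem{FLR} V. Ferenczi, A. Louveau and C. Rosendal, \emph{The complexity of classifying separable Banach spaces up to isomorphism}, J. London Math. Soc. 79 (2009), 323--345.

\bibitem{FR} V. Ferenczi and C. Rosendal, \emph{Banach spaces without minimal subspaces}, J. Funct. Anal. 257 (2009), 149--193.

\bibitem{GS} G. Godefroy and J. Saint-Raymond, \emph{Descriptive complexity of some isomorphism classes of Banach spaces}, J. Funct. Anal. 275 (2018), 1008--1022.

\bibitem{G1} W.T. Gowers, \emph{A new dichotomy for Banach spaces}, Geom. Funct. Anal. 6 (1996), 1083--1093.

\bibitem{G2} W.T. Gowers, \emph{An infinite Ramsey theorem and some Banach-space dichotomies}, Ann. of Math. 156 (2002), 797--833.

\bibitem{GM} W.T. Gowers and B. Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. 6 (1993), 851--874.

\bibitem{HKL} L.A. Harrington, A.S. Kechris and A. Louveau, \emph{A Glimm--Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. 3 (1990), 903--928.

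\bibitem{K} A.S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces I}, Springer, 1977.

\bibitem{OR} T. Oikhberg and C. Rosendal, \emph{Subspace structure of some operator and Banach spaces}, arXiv:1009.3591.

\bibitem{R} C. Rosendal, \emph{$\alpha$-minimal Banach spaces}, arXiv:1104.3543.

\end{thebibliography}
\end{document}
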